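\documentclass{amsart}
\usepackage{amssymb,amsthm}

\title[Chevalley groups and hyperbolic spaces]{Actions of Chevalley groups on hyperbolic spaces, without bounded elementary generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gp}[3]{({#1}\cdot{#2})_{#3}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\begin{abstract}
We give a short proof of Manning's theorem that every action of a higher rank Chevalley group over a number ring on a Gromov hyperbolic space has an invariant horoball. The proof treats all root systems at once. It uses neither bounded generation by root subgroups nor the solution of the congruence subgroup problem.
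\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every group acts on a point, and every infinite finitely generated group acts with unbounded orbits on a combinatorial horoball. Manning \cite[Theorem 1.3]{Man} showed that, up to coarse equivalence, a higher rank Chevalley group over a number ring has no other kind of action on a hyperbolic space. We are concerned with the following.

\begin{question}
How much arithmetic does it take to exclude the other actions?
\end{question}

Manning's proof uses two deep theorems. The root subgroups generate, by Matsumoto's work on the congruence subgroup problem \cite{Mat}, and they generate boundedly, by Carter--Keller \cite{CK} and Tavgen$'$ \cite{Tav}. Behind these results lie Mennicke symbols, reciprocity laws and primes in arithmetic progressions. The proof also examines the root systems $A_2$, $B_2$ and $G_2$ one at a time.

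Later arguments cover more groups, with heavier tools. Haettel \cite{Hae} uses asymptotic cones, random walks and the Burger--Monod vanishing theorem \cite{BM}. Bader, Caprace, Furman and Sisto \cite{BCFS} treat non-elementary actions by the ergodic theory of boundaries.

We show that a first course in algebraic number theory is enough.

\begin{theorem}\label{t:main}
Let $k$ be a number field with ring of integers $\OO$. Let $G$ be a simple Chevalley--Demazure group scheme, of any isogeny type, whose rank is at least $2$. If $\Gamma<G(k)$ is commensurable with $G(\OO)$, then every isometric action of $\Gamma$ on a geodesic Gromov hyperbolic space has an invariant horoball.
\end{theorem}

Manning's theorem is the case $\Gamma=G(\OO)$. We allow commensurable groups because the proof passes through them.

The main idea is to conjugate by rational elements. The copy of $SL_2$ belonging to a simple root normalizes two opposite unipotent groups, and these generate the elementary subgroup of $G(k)$. It follows that a rational conjugation changes the elements of this $SL_2$ by a bounded number of unipotent factors (Lemma \ref{l:key}). If the unipotent subgroups of $\Gamma$ have bounded orbits, this produces fixed points at infinity. It also shows that pseudocharacters vanish on integral $2\times2$ matrices which are \emph{rationally} conjugate to their inverses. Three elementary operations turn any matrix in a suitable congruence subgroup into one of these (Lemma \ref{l:reverse}).

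Some remarks on what is assumed and what is borrowed:
\begin{enumerate}
\item We quote the basic theory of hyperbolic spaces, including Gromov's classification of actions, and the basic structure of Chevalley groups. From number theory we use the Chinese remainder theorem, Hensel's lemma, finiteness of the class number and finite generation of $\OO^\times$. No result of \cite{Man} is assumed.
\item The quasicharacter and the horoball in Section \ref{s:horoballs} are Manning's constructions \cite[Section 4]{Man}, the former going back to Gromov \cite[7.5.D]{Gro}. We only shorten the verification. Passing a fixed point at infinity between commuting subgroups is a method of \cite{KN} and \cite{Man}.
\item Lemma \ref{l:rankone} is a weak form of a theorem of Witte Morris \cite{Mor}, which builds on Lubotzky--Mozes--Raghunathan \cite{LMR}. The use of finitely many cusps is theirs. For principal ideal domains compare \cite[\S8]{Ste}.
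\item The observation that pseudocharacters kill elements conjugate to their inverses is standard. Mimura \cite{Mim} uses it in treating $SL_n$ over Euclidean rings, for $n\geq 6$, without bounded generation. Lemmas \ref{l:reverse} and \ref{l:key} take the place of the Mennicke symbol calculations of \cite{BMS,CK}. We do not know an earlier source for these two lemmas.
\end{enumerate}

\subsection{Outline}
Section \ref{s:prelim} collects background. Section \ref{s:horoballs} reduces the theorem to two assertions: pseudocharacters vanish, and an unbounded action has a finite orbit at infinity. Section \ref{s:rankone} contains two lemmas about $SL_2$. Both assertions are proved in Section \ref{s:rigidity}.

\section{Preliminaries}\label{s:prelim}

We write $[g,h]=ghg^{-1}h^{-1}$.

\subsection{Gromov hyperbolic spaces}
Let $X$ be a geodesic hyperbolic space, not necessarily proper, with base point $o$. Put $\gp{y}{z}{x}=\frac12(d(x,y)+d(x,z)-d(y,z))$. We fix $\delta>0$ with the following two properties \cite[III.H.1]{BH}.
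\begin{itemize}
\item[(H1)] If $t\leq\gp{y}{z}{x}$, the points at distance $t$ from $x$ on geodesics $[x,y]$ and $[x,z]$ are at most $\delta$ apart.
\item[(H2)] Of the three sums $d(x,y)+d(z,w)$, $d(x,z)+d(y,w)$ and $d(x,w)+d(y,z)$, the two largest differ by at most $2\delta$.
\end{itemize}
The boundary $\partial X$ is defined using sequences. For a group $H$ acting isometrically on $X$, the \emph{limit set} $\Lambda(H)\subset\partial X$ consists of the limits of sequences in $Ho$. It does not change on passing to a subgroup of finite index. The next statement is part of Gromov's classification of actions \cite{Gro}; see \cite[Proposition 3.1]{CCMT}.

\begin{proposition}\label{p:gromov}
Suppose $Ho$ is unbounded. Then $\Lambda(H)$ is nonempty. At most two points of $\partial X$ have finite $H$--orbit, and any such point lies in $\Lambda(H)$.
\end{proposition}

\begin{lemma}\label{l:commute}
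If $g$ is an isometry and $\{[g,h]o\mid h\in H\}$ is bounded, then $g$ fixes $\Lambda(H)$ pointwise.
\end{lemma}
\begin{proof}
The distance $d(gho,ho)=d(go,[g,h^{-1}]o)$ is bounded for $h\in H$.
\end{proof}

\begin{lemma}\label{l:nilpotent}
If $H$ is nilpotent, then $\Lambda(H)$ has at most two points, and $\Lambda(M)=\Lambda(H)$ for every subgroup $M<H$ with unbounded orbits.
\end{lemma}
\begin{proof}
We may assume $Ho$ is unbounded. Let $Z$ be the last term of the lower central series with unbounded orbits. By Lemma \ref{l:commute}, $Z$ fixes $\Lambda(H)$ pointwise, so $\Lambda(H)$ has at most two points by Proposition \ref{p:gromov}. These points have finite $M$--orbits, and therefore lie in $\Lambda(M)$.
\end{proof}

\subsection{Pseudocharacters and length functions}
A function $q\colon\Gamma\to\R$ is a \emph{quasicharacter} of defect at most $D$ if $|q(gh)-q(g)-q(h)|\leq D$ for all $g,h$. It is a \emph{pseudocharacter} if also $q(g^n)=nq(g)$ for all $n\in\Z$. A bounded pseudocharacter is zero. Every quasicharacter $q$ is at bounded distance from the pseudocharacter $g\mapsto\lim q(g^n)/n$ \cite[Section 2.2.2]{Cal}.

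A \emph{length function} is a map $\ell\colon\Gamma\to[0,\infty)$ with $\ell(gh)\leq\ell(g)+\ell(h)$. We need two examples: $\ell(g)=d(o,go)$ for an action, and $\ell(g)=|p(g)|+D$ for a pseudocharacter $p$ of defect at most $D$. Once $\ell$ is chosen, a subset of $\Gamma$ is \emph{bounded} if $\ell$ is bounded on it. A finite product of bounded sets is bounded. In particular, a subgroup is bounded if it has a bounded subgroup of finite index.

\subsection{Chevalley groups}\label{ss:chevalley}
Let $G$, $k$ and $\OO$ be as in Theorem \ref{t:main}, and choose simple roots for the irreducible root system of $G$. Each root $\alpha$ gives a morphism $\varphi_\alpha\colon SL_2\to G$ over $\Z$, taking the upper and lower elementary matrices to the root elements $x_\alpha(t)$ and $x_{-\alpha}(t)$.

Let $E<G(k)$ be generated by all the $x_\alpha(k)$, and let $U$ be the nilpotent group generated by those with $\alpha>0$. Let $B=TU$ be the Borel subgroup of $G(k)$. For a simple root $\alpha$, put
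\[
P_\alpha=\langle B,x_{-\alpha}(k)\rangle,\qquad
V_\alpha^{\pm}=\langle x_{\pm\beta}(k)\mid \beta>0,\ \beta\neq\alpha\rangle .
\]
Call a subgroup of $G(k)$ \emph{arithmetic} if it is commensurable with $G(\OO)$. Besides the Chevalley commutator formula, we use the following standard facts; see \cite[\S3]{Ste}, \cite[II.1]{Jan} and \cite[\S4.1]{PR}.
\begin{itemize}
\item[(C1)] The group $P_\alpha$ normalizes $V_\alpha^+$, and $\varphi_\alpha(SL_2(k))<E$ normalizes both $V_\alpha^+$ and $V_\alpha^-$. Each of $V_\alpha^\pm$ lies in a conjugate of $U$. As an $SL_2(k)$--set, $P_\alpha/B$ is the projective line $\mathbb{P}^1(k)$.
\item[(C2)] By the Bruhat decomposition, $G(k)=P_{\alpha_1}\cdots P_{\alpha_r}$ for some sequence of simple roots, and $E$ is normal in $G(k)=ET$. For each root $\beta$ there are a simple root $\alpha$ and an element $w\in G(\Z)$ with $wx_\alpha(t)w^{-1}=x_\beta(\pm t)$.
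\item[(C3)] The $G(k)$--conjugates of an arithmetic group $\Gamma$ are arithmetic. There is an integer $m\geq1$ with $x_\beta(m\OO)<\Gamma$ for all roots $\beta$; we call any such $m$ a \emph{level}. The product $U(m)=\prod_{\beta>0}x_\beta(m\OO)$, which is the kernel of reduction modulo $m$ on $U\cap G(\OO)$, then has finite index in $\Gamma\cap U$.
\end{itemize}

\begin{definition}
Let $\Gamma$ be arithmetic. For $g\in G(k)$ and $\alpha$ simple, put
\[
U_g=\Gamma\cap gUg^{-1},\qquad
S_{\alpha,g}=\Gamma\cap g\,\varphi_\alpha(SL_2(\OO))\,g^{-1}.
\]
The groups $S_{\alpha,g}$ are the \emph{rank one subgroups} of $\Gamma$.
\end{definition}

By (C3), $S_{\alpha,g}$ has finite index in $g\varphi_\alpha(SL_2(\OO))g^{-1}$. In proving a statement about $U_g$ or $S_{\alpha,g}$ for all arithmetic groups, we may replace $\Gamma$ by $g^{-1}\Gamma g$ and so assume that $g=1$.

\section{Elementary actions and horoballs}\label{s:horoballs}

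We first recall the terminology of \cite[Section 3]{Man}. \emph{Equivalence} of geodesic hyperbolic $\Gamma$--spaces is the relation generated by coarsely equivariant quasi-isometric embeddings.

\begin{definition}
Let $\Gamma$ act on a graph $Y$. A family of sets of vertices $B_n(v)$, indexed by vertices $v$ and integers $n\geq1$, is \emph{admissible} if:
\begin{enumerate}
\item $B_1(v)$ consists of $v$ and its neighbors;
\item $v\in B_n(w)$ implies $w\in B_n(v)$ and $B_n(v)\subset B_{n+1}(w)$;
\item $gB_n(v)=B_n(gv)$ for all $g\in\Gamma$.
\end{enumerate}
The associated \emph{combinatorial horoball} is the graph with vertices $(v,n)$, in which $(v,n)$ is joined to $(v,n+1)$ by a vertical edge, and to $(w,n)$ by a horizontal edge whenever $w\in B_n(v)$. A hyperbolic $\Gamma$--space \emph{has an invariant horoball} if it is equivalent to such a graph.
\end{definition}

\begin{proposition}\label{p:horoball}
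Let $\Gamma$ be a group whose finite index subgroups have no nonzero pseudocharacters. If $\Gamma$ acts on $X$ with a bounded orbit in $X$ or a finite orbit in $\partial X$, then $X$ has an invariant horoball.
\end{proposition}

\begin{proof}
If $\Gamma o$ is bounded, then $X$ is equivalent to a point, and so to a ray, which is the horoball over a point. Assume that $\Gamma o$ is unbounded and that a subgroup $\Gamma_0$ of finite index fixes $e\in\partial X$. Choose $z_i\to e$.

\emph{Step 1: the orbit lies near a horosphere.} If $\gp{z}{z'}{x}>d(x,y)$, then $d(x,y)+d(z,z')$ is the smallest of the three sums in (H2). Thus $d(x,z)-d(y,z)$ and $d(x,z')-d(y,z')$ differ by at most $2\delta$. It follows that
\[
\eta(x,y)=\limsup_i\,\bigl(d(x,z_i)-d(y,z_i)\bigr)
\]
is within $2\delta$ of $d(x,z_j')-d(y,z_j')$, for any sequence $z_j'\to e$ and all large $j$. Hence $\eta$ is $\Gamma_0$--invariant up to $2\delta$, and $\eta(x,w)=\eta(x,y)+\eta(y,w)$ up to $6\delta$. So $g\mapsto\eta(o,go)$ is a quasicharacter of $\Gamma_0$, and by hypothesis it is bounded. Since $\Gamma o$ lies in a bounded neighborhood of $\Gamma_0o$, there is a constant $C$ such that, for any $x,y\in\Gamma o$,
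\begin{equation}\label{e:level}
|d(x,z_i)-d(y,z_i)|\leq C\quad\text{for all large }i.
\end{equation}
In particular $2\gp{x}{z_i}{o}\geq d(o,x)-C$ for large $i$. Thus $\Lambda(\Gamma)=\{e\}$, and all of $\Gamma$ fixes $e$.

\emph{Step 2: the horoball.} Let $R\geq C+2\delta$. For $x,y,w\in\Gamma o$, apply (H2) to $x,y,w,z_i$ and use \eqref{e:level} to get
\begin{equation}\label{e:ultra}
d(x,w)\leq\max\{d(x,y),d(y,w)\}+R.
\end{equation}
Let $Y$ have vertex set $\Gamma o$, with edges between distinct points at distance at most $2R$. (If $\Gamma$ is finitely generated, taking $R$ large makes $Y$ connected.) By \eqref{e:ultra}, the sets $B_n(x)=\{y\in\Gamma o\mid d(x,y)\leq2Rn\}$ are admissible. Let $\HH$ be the associated horoball. For vertices $(x,m)$ and $(y,n)$, put
\[
\rho=\max\{R|m-n|,\ d(x,y)-Rm-Rn\}.
\]
We claim that
\begin{equation}\label{e:rho}
\rho\leq R\,d_\HH((x,m),(y,n))\leq\rho+3R.
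\end{equation}
For the upper bound, travel vertically to height $\max\{m,n,\lceil d(x,y)/2R\rceil\}$, cross at most one horizontal edge, and descend. For the lower bound, consider a path of maximal height $h$ with $j$ horizontal edges. By \eqref{e:ultra} and induction on $j$, we have $d(x,y)\leq2Rh+Rj$. The length of the path is at least $2h-m-n+j$, and so at least $\rho/R$.

\emph{Step 3: the embedding.} By (H1) we can choose $f(x,n)\in X$ which, for all large $i$, is within $\delta$ of the point at distance $Rn$ from $x$ on $[x,z_i]$. For $g\in\Gamma$ we have $gz_i\to e$, so (H1) also gives $d(gf(x,n),f(gx,n))\leq3\delta$.

Given $(x,m)$ and $(y,n)$, take $z=z_i$ with $i$ large. Let $u\in[x,z]$ and $v\in[y,z]$ satisfy $d(x,u)=Rm$ and $d(y,v)=Rn$. The triangle inequality gives
\[
d(u,v)\geq\max\{|d(u,z)-d(v,z)|,\ d(x,y)-Rm-Rn\}.
\]
By (H1), $d(u,v)$ exceeds this maximum by at most $2\delta$. Indeed, if $u$ or $v$ is within $\gp{x}{y}{z}$ of $z$, it is $\delta$--close to the corresponding point of the other side through $z$. Otherwise both are $\delta$--close to the corresponding points of $[x,y]$.

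By \eqref{e:level}, then, $d(f(x,m),f(y,n))$ is within $C+4\delta$ of $\rho$. In view of \eqref{e:rho}, $f$ extends over the edges to a coarsely equivariant quasi-isometric embedding $\HH\to X$. In particular $\HH$ is hyperbolic \cite[III.H.1.9]{BH}, and it is equivalent to $X$.
\end{proof}

\section{Rank one subgroups}\label{s:rankone}

\begin{lemma}\label{l:rankone}
An arithmetic group $\Gamma$ is a product $K_1\cdots K_n$ in which each $K_i$ is a rank one subgroup or a finite subset of $\Gamma$. In particular, $\Gamma\cap E$ has finite index in $\Gamma$.
\end{lemma}

\begin{proof}
We recall why $SL_2(\OO)$ has finitely many orbits on $\mathbb{P}^1(k)$. If the entries of a nonzero $v\in k^2$ generate the fractional ideal $\mathfrak a$, then $v$ is the first column of some $M_v\in SL_2(k)$ whose second column has entries in $\mathfrak a^{-1}$. If $w$ gives the same ideal, then $M_wM_v^{-1}\in SL_2(\OO)$ takes $v$ to $w$. So the class number bounds the number of orbits.

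By (C1), it follows that $S_{\alpha,g}$ has finitely many orbits on $gP_\alpha/B$. That is, $gP_\alpha=S_{\alpha,g}F_gB$ for a finite set $F_g\subset G(k)$. Now let $K$ be a finite product of rank one subgroups, and let $F\subset G(k)$ be finite. Then
\[
(KFB)P_\alpha=K\bigcup_{g\in F}gP_\alpha
\subset\Bigl(K\prod_{g\in F}S_{\alpha,g}\Bigr)\Bigl(\bigcup_{g\in F}F_g\Bigr)B,
\]
which is again a set of the form $KFB$. Starting with $B$ and using (C2), we see that $G(k)$ itself has this form. Hence $\Gamma=K(\Gamma\cap FB)=KF'(\Gamma\cap B)$ for a finite set $F'\subset\Gamma$.

It remains to treat $\Gamma\cap B$. The simple coroots $\alpha^\vee$ span a subgroup of finite index in the cocharacter lattice, and $\OO^\times$ is finitely generated. So $T_0=\prod_\alpha(\Gamma\cap\alpha^\vee(\OO^\times))$ has finite index in $T\cap G(\OO)$. If $m$ is a level, then $T_0U(m)$ has finite index in $B\cap G(\OO)$, and hence in $\Gamma\cap B$. Each factor $\Gamma\cap\alpha^\vee(\OO^\times)$ lies in $S_{\alpha,1}$, and each factor $x_\beta(m\OO)$ lies in a rank one subgroup by (C2).

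The last assertion follows because all rank one subgroups lie in the normal subgroup $\Gamma\cap E$.
\end{proof}

\begin{lemma}\label{l:reverse}
Let $m$ be a positive multiple of $8$, and let $A\in SL_2(\OO)$ satisfy $A\equiv I\pmod m$. There are elementary matrices $e_1,e_2,e_3\in SL_2(\OO)$, congruent to $I$ modulo $m$, such that $e_2e_1Ae_3$ is conjugate to its inverse in $SL_2(k)$.
\end{lemma}

\begin{proof}
At each stage we write $\mat abcd$ for the current matrix. Choose the lower triangular matrix $e_1$ so that $c\neq0$.

The entry $a$ is a unit modulo $mc$. We claim that $a\equiv r^2+s^2\pmod{mc}$ for some $r,s\in\OO$. By the Chinese remainder theorem, it suffices to work modulo a power of a prime $\mathfrak p$ dividing $mc$. If $\mathfrak p\nmid 2$, then $a$ is a sum of two squares in the finite field $\OO/\mathfrak p$. They are not both zero, so Hensel's lemma applies. If $\mathfrak p\mid2$, write $a=1+8t$. Hensel's lemma solves $y^2+y\equiv2t$, and then $a\equiv(1+2y)^2$. This proves the claim.

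Change $s$ modulo $mc$ so that $s\neq0$. Then change $r$ modulo $mc$ so that $r\equiv1$ modulo every prime dividing $s$ but not $mc$. Now $r$ and $s$ generate the unit ideal. Choose the upper triangular matrix $e_2$ so that the new entry $a$ equals $r^2+s^2$.

Since $s$ is a unit modulo $a$, there is $i\in\OO$ with $i^2\equiv-1\pmod a$. Pick a nonzero $z\in\OO$ with $z\equiv ib\pmod a$. From $bc\equiv-1\pmod a$ we get $cz^2\equiv b\pmod a$. Also $cz^2\equiv0\equiv b\pmod m$. As $a\equiv1\pmod m$, it follows that $cz^2\equiv b\pmod{ma}$. So we may choose the upper triangular matrix $e_3$ to make $b=cz^2$. Then
\[
\begin{pmatrix}0&-z\\z^{-1}&0\end{pmatrix}
\begin{pmatrix}a&cz^2\\c&d\end{pmatrix}
\begin{pmatrix}0&-z\\z^{-1}&0\end{pmatrix}^{-1}
=\begin{pmatrix}d&-cz^2\\-c&a\end{pmatrix}.\qedhere
\]
\end{proof}

\section{Rigidity in rank $\geq2$}\label{s:rigidity}

Throughout this section $\Gamma$ is arithmetic. The hypothesis on the rank enters through a single identity. Any simple root $\alpha$ has a neighbor $\beta$ in the Dynkin diagram, and $\alpha+\beta$ is a root. The commutator formula \cite[\S3, Lemma 15]{Ste} gives
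\begin{equation}\label{e:comm}
[x_{\alpha+\beta}(s),x_{-\beta}(t)]
=x_\alpha(Nst)\prod_{\substack{i,j\geq1\\ i+j>2}}x_{i\alpha+(i-j)\beta}(N_{ij}s^it^j).
\end{equation}
Here $N\neq0$ and the $N_{ij}$ are integers, and a factor is present only if its subscript is a root. Such a root is positive, since its $\alpha$--coefficient is, and it differs from $\alpha$ when $i+j>2$. So all factors after $x_\alpha(Nst)$ lie in $V_\alpha^+$.

It follows that $x_\alpha(k)$ lies in the group generated by $V_\alpha^+$ and $V_\alpha^-$. By symmetry so does $x_{-\alpha}(k)$, and therefore
\begin{equation}\label{e:generate}
E=\langle V_\alpha^+,V_\alpha^-\rangle.
\end{equation}

The next two lemmas hold for any length function on $\Gamma$.

\begin{lemma}\label{l:radical}
If $\Gamma\cap gV_\alpha^+g^{-1}$ is bounded, then so is $U_g$.
\end{lemma}
\begin{proof}
Assume $g=1$, and let $m$ be a level. Put $V=\Gamma\cap V_\alpha^+$ and $y=x_{-\beta}(m)$. Taking $s\in m\OO$ and $t=m$ in \eqref{e:comm} shows that $x_\alpha(Nm^2\OO)$ lies in the bounded set $VyVy^{-1}V$. The other factors of $U(|N|m^2)$ lie in $V$. So $U_1$ is bounded, by (C3).
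\end{proof}

\begin{lemma}\label{l:key}
Suppose that $U_g$ is bounded for each $g\in G(k)$. Let $S$ be a rank one subgroup, and let $h\in E$. Then $S$ has a subgroup $S'$ of finite index such that $\{[h,s]\mid s\in S'\}$ is a bounded subset of $\Gamma$.
\end{lemma}
\begin{proof}
We may assume $S=S_{\alpha,1}$. By \eqref{e:generate}, $h=v_1\cdots v_n$ with each $v_i$ in $V_\alpha^+$ or $V_\alpha^-$. Put $h_0=1$ and $h_i=v_1\cdots v_i$. The group $S'=S\cap\bigcap_i h_i^{-1}\Gamma h_i$ has finite index in $S$, by (C3). For $s\in S'$, the elements $s_i=h_ish_i^{-1}$ lie in $\Gamma$. Since $s$ normalizes $V_\alpha^\pm$,
\[
s_is_{i-1}^{-1}=h_{i-1}[v_i,s]h_{i-1}^{-1}\in\Gamma\cap h_{i-1}V_\alpha^{\pm}h_{i-1}^{-1}.
\]
The group on the right does not depend on $s$, and it is bounded because it lies in some $U_g$. Thus $[h,s]=(s_ns_{n-1}^{-1})\cdots(s_1s_0^{-1})$ lies in a fixed product of $n$ bounded sets.
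\end{proof}

\begin{proposition}\label{p:pseudo}
Every pseudocharacter $p$ of $\Gamma$ is zero.
\end{proposition}
\begin{proof}
Let $D$ bound the defect, and use the length function $|p|+D$. Let $m$ be a level divisible by $8$.

Fix $a\in\OO$, and apply $p$ to \eqref{e:comm} with $s=nma$ and $t=nm$, where $n\in\Z$. The left side gives at most $3D$ in absolute value. Up to a bounded error, the right side gives a polynomial in $n$ in which $n^2$ has coefficient $p(x_\alpha(Nm^2a))$. This coefficient must vanish, so by homogeneity $p$ vanishes on $\Gamma\cap x_\alpha(k)$. The same applies to all conjugates of $\Gamma$. By (C2), $p$ therefore vanishes on $\Gamma\cap gx_\beta(k)g^{-1}$ for every root $\beta$ and every $g\in G(k)$. By (C3), each $U_g$ is bounded.

Suppose that $s\in S_{\alpha,1}$ and $hsh^{-1}=s^{-1}$ for some $h\in E$. Take $S'$ from Lemma \ref{l:key}. Infinitely many powers $s^n$ lie in $S'$, and along these $p([h,s^n])=-2np(s)$ is bounded. So $p(s)=0$.

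Lemma \ref{l:reverse} now gives $|p(\varphi_\alpha(A))|\leq3D$ for every $A\in SL_2(\OO)$ with $A\equiv I\pmod m$ and $\varphi_\alpha(A)\in\Gamma$. Such elements $\varphi_\alpha(A)$ form a subgroup of finite index in $S_{\alpha,1}$. Thus $S_{\alpha,1}$ is bounded, and likewise every rank one subgroup is bounded. By Lemma \ref{l:rankone}, $p$ is bounded, and hence zero.
\end{proof}

\begin{proposition}\label{p:orbit}
Every isometric action of $\Gamma$ on a geodesic hyperbolic space $X$ has a bounded orbit in $X$ or a finite orbit in $\partial X$.
\end{proposition}
\begin{proof}
Use the length function $\gamma\mapsto d(o,\gamma o)$. For each simple root $\alpha$ and each $g\in G(k)$,
\[
\Lambda(U_g)=\Lambda(\Gamma\cap gV_\alpha^+g^{-1}).
\]
Indeed, if the group on the right is bounded, both sides are empty by Lemma \ref{l:radical}. If it is unbounded, Lemma \ref{l:nilpotent} applies. The right side depends only on the coset $gP_\alpha$. Since the $P_\alpha$ generate $G(k)$, the set $L=\Lambda(U_g)$ is independent of $g$. For $\gamma\in\Gamma$ we have $\gamma\Lambda(U_1)=\Lambda(U_\gamma)$, so $L$ is $\Gamma$--invariant. It has at most two points, and we are done unless it is empty.

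If $L$ is empty, then every $U_g$ is bounded, by Proposition \ref{p:gromov}. Suppose $\Gamma$ is unbounded. By Lemma \ref{l:rankone} some rank one subgroup $S$ is unbounded, so there is a point $e\in\Lambda(S)$. By Lemmas \ref{l:key} and \ref{l:commute}, each $h\in\Gamma\cap E$ fixes $\Lambda(S')=\Lambda(S)$ pointwise. As $\Gamma\cap E$ has finite index, the orbit $\Gamma e$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Finite index subgroups of $\Gamma$ are arithmetic, so by Proposition \ref{p:pseudo} they have no nonzero pseudocharacters. By Proposition \ref{p:orbit}, the action has a bounded orbit or a finite orbit at infinity. Proposition \ref{p:horoball} gives the invariant horoball.
\end{proof}

\begin{remark}
For $G=SL_n$, Lemma \ref{l:reverse} is not needed: every element of $SL_2(k)$ is conjugate to its inverse in $GL_2(k)<SL_3(k)$. The lemma is what lets the same proof cover the long roots of the symplectic groups. In rank one the groups $V_\alpha^\pm$ are trivial and \eqref{e:generate} fails, as it must, since $SL_2(\OO)$ has a non-elementary action on $\mathbb{H}^3$.
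\end{remark}

\end{document}
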